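\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=28mm]{geometry}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\gtot}{\mathfrak g_{\mathrm{tot}}}
\newcommand{\Cl}{\operatorname{Cl}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Kum}{\mathrm{Kum}}
\newcommand{\Hilb}{\mathrm{K3}^{[n]}}
\newcommand{\step}[1]{\par\smallskip\noindent\textbf{Step #1:}}
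\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\begin{center}
{\LARGE\bf Effective Kuga-Satake construction\\[2mm]
for hyperk\"ahler manifolds}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Consider a hyperk\"ahler manifold $M$ of maximal holonomy and dimension $2n$.
Kurnosov, Soldatenkov and Verbitsky embedded its cohomology into the cohomology
of a torus, compatibly with the Hodge structures and with the Lie algebra of
Lefschetz triples. Their theorem gives no bound on the torus. We determine its
least possible dimension, for every $M$, up to an absolute constant factor. For
manifolds of $\Hilb$ and of generalized Kummer type, with $n$ above an explicit
bound, we determine it exactly: it is $1024\lceil n/512\rceil$ and
$4\lceil n/2\rceil$ respectively. In particular, for infinitely many deformation
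types the torus can be chosen of the same dimension as $M$, and then the
embedding preserves degrees.
\end{abstract}

{\small\tableofcontents}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection{Kuga-Satake construction and the dimension of the torus}

Kuga and Satake \cite{KS} used Clifford algebras to realize a Hodge structure of
K3 type in the cohomology of a torus. Kurnosov, Soldatenkov and Verbitsky
\cite[Theorem 4.1]{KSV} did the same for the whole cohomology of a hyperk\"ahler
manifold $M$. Write $\gtot$ for the Lie algebra generated by the Lefschetz
$\mathfrak{sl}(2)$-triples. They found a torus $T$, an embedding
$\gtot(M)\hookrightarrow\gtot(T)$, and an embedding of $\gtot(M)$-modules
\[
\Psi\colon H^\bullet(M)\hookrightarrow H^{\bullet+l}(T),\qquad
l=\dim_\C T-\dim_\C M .
\]
Every complex structure of hyperk\"ahler type on $M$ induces a complex structure
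on $T$ for which $\Psi$ respects the Hodge decompositions.

This construction was applied to Andr\'e motives in \cite{So} (see also
\cite{FFZ}) and extended to singular varieties in \cite{Ti}. On the arithmetic
side, the Mumford-Tate conjecture for hyperk\"ahler varieties is now known in
all degrees \cite{TZ,IZ}. Our subject is the size of $T$.

The torus of \cite{KSV} is an unspecified power of a torus of dimension
$2^{b-1}$, where $b=b_2(M)$. It comes from the fact that each irreducible
representation of a semisimple group occurs in some tensor power of a faithful
one. We know of no upper bound for $\dim T$ or $l$ in the literature. A lower
bound of order $2^{b/2}$ is imposed already by $H^2(M)$: see van Geemen and
Voisin \cite{vGV}, Charles \cite[Theorem 4.8]{Ch}, and, for $k$-symplectic
structures, Soldatenkov and Verbitsky \cite{SV}.

Let $t(M)$ be the least possible complex dimension of $T$
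(Definition \ref{def_t}). Put $B=\dim H^\bullet(M)$. For $p=1,2$ let $R_p$ be
the largest $\ell^p$-norm of a highest weight of $H^\bullet(M)$, in the usual
coordinates. Our first main result, Theorem \ref{thm_main}, says that for
every $M$
\begin{equation}\label{eq_main}
\max\left\{2R_2,\ \tfrac12\log_2B,\ 2^{\lfloor b/2\rfloor-2}\right\}
\le t(M)\le
\min\{12R_2,\,2R_1\}+\log_2B+80\cdot2^{\lfloor b/2\rfloor}.
\end{equation}
The two sides differ by a factor of at most $328$. For fixed $b$, we also show
that an inequality between dimensions of weight spaces determines $t(M)$ up to
an additive error $O(\log t(M))$ (Theorem \ref{thm_log}).

The second main result, Theorem \ref{thm_series}, concerns the two known
infinite series:
\begin{equation}\label{eq_exact}
\begin{aligned}
t(\Hilb)&=1024\,\lceil n/512\rceil&&\text{for } n>65024,\\
t(\Kum_n)&=4\,\lceil n/2\rceil&&\text{for } n>4094 .
\end{aligned}
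\end{equation}
This gives $t(M)$ for all but finitely many of the known deformation types. For
very general $M$ these values remain optimal if one drops the Lie algebra
action and asks only for an embedding of rational Hodge structures into the
cohomology of some complex torus (Proposition \ref{prop_hodge}).

Neither formula in \eqref{eq_exact} holds for all $n$
(Remark \ref{rem_small}). We do not claim that the thresholds, or the constants
in \eqref{eq_main}, are optimal. For smaller $n$ and for O'Grady's two examples
we obtain only bounds.

\subsection{Hyperk\"ahler manifolds}\label{sub_hk}

Throughout, $M$ is a compact hyperk\"ahler manifold of maximal holonomy and of
complex dimension $2n$. Let $H=H^2(M,\Q)$, with the Bogomolov-Beauville-Fujiki
form, and let $\tilde H$ be its {\bf Mukai extension}, the orthogonal sum of $H$
and a hyperbolic plane. On a compact manifold of real dimension $2t$ we denote
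by $\Xi$ the operator equal to $i-t$ on $H^i$.

\begin{theorem}[\cite{LL,V}; for the rational structure see \cite{GKLR}]
The Lie algebra $\g=\gtot(M)$ is isomorphic to $\so(\tilde H)$. The element
$\Xi$ grades it as $\g_{-2}\oplus\g_0\oplus\g_2$, where $\g_{\pm2}\simeq H$ and
$\g_0=\Q\,\Xi\oplus\so(H)$. For each complex structure $I$ of hyperk\"ahler
type, the Weil operator $W_I$, equal to $\sqrt{-1}(p-q)$ on $H^{p,q}$, belongs
to $\so(H_\R)$.
\end{theorem}

The rank of $\g$ is $r=\lfloor b/2\rfloor+1\ge2$. We write weights of $\g_\C$
as $\lambda=(\lambda_0,\dots,\lambda_{r-1})$ in the usual basis
$e_0,\dots,e_{r-1}$, and put $\bar\lambda=(\lambda_1,\dots,\lambda_{r-1})$. The
Cartan subalgebra is chosen so that $\Xi$ and $W_I$ act on vectors of weight
$\lambda$ by $2\lambda_0$ and $2\sqrt{-1}\lambda_1$. The weight lattice is
$\Z^r\cup(\omega+\Z^r)$, where $\omega=(\frac12,\dots,\frac12)$, and
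$|\lambda|_p$ is the $\ell^p$-norm.

All modules are finite-dimensional. We denote by $V_\lambda$ the irreducible
module with highest weight $\lambda$, by $[A:\lambda]$ its multiplicity in a
module $A$, and by $A(\lambda)$ the weight space of $A$.

\begin{remark}\label{rem_R}
The class $1$ generates a copy of $V_{ne_0}$ in $H^\bullet(M,\C)$, and all
weights of $H^\bullet(M,\C)$ lie in $[-n,n]^r$. Hence $n\le R_2\le n\sqrt r$.
Green, Kim, Laza and Robles \cite{GKLR} conjecture that $R_1=n$, and prove it
for all known deformation types.
\end{remark}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Spinor tori and their cohomology}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection{Spinor tori}

Let $T$ be a compact torus of real dimension $2t>0$; we write $\dim T=t$. The
space $E(T)=H_1(T,\Q)\oplus H^1(T,\Q)$ has a natural split quadratic form, and
$H^\bullet(T,\Q)=\Lambda^\bullet H^1(T,\Q)$ is its spinor module. This
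identifies $\so(E(T))$ with $\gtot(T)$ when $t\ge2$ \cite[\S3]{LL}.

\begin{definition}
A {\bf spinor torus} is a torus $T$ together with a homomorphism of rational Lie
algebras $\g\to\so(E(T))$ which sends $\Xi$ to $\Xi$.
\end{definition}

The homomorphism is injective, because $\g$ is simple. The tori of \cite{KSV}
are spinor tori. A product of spinor tori is a spinor torus, and the K\"unneth
isomorphism is $\g$-equivariant.

Let $\Omega=\{\pm\frac12\}^r$, and let $\Sigma$ be the spinor module of $\g_\C$,
which has each element of $\Omega$ as a weight of multiplicity one. For even $b$
it is the sum of two half-spinor modules. Since $\Xi$ has eigenvalues $\pm1$ on
$E(T)$, invariance under the Weyl group shows that all weights of $E(T)$ lie in
$\Omega$. Thus $E(T)_\C$ is a sum of spinor or half-spinor modules.

It follows that $W_I^2=-1$ on $H^1(T,\R)$, so $W_I$ defines a complex structure
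on $T$. Elements of $\so(H)$ are traceless on $H^1(T)$, and hence act on
$H^\bullet(T)$ by derivations. Therefore $W_I$ is also the Weil operator of $T$.

\begin{definition}\label{def_t}
A {\bf Kuga-Satake embedding} is an injective map of $\g$-modules
$\Psi\colon H^\bullet(M,\Q)\to H^\bullet(T,\Q)$, where $T$ is a spinor torus.
The least value of $\dim T$ for which it exists is denoted by $t(M)$.
\end{definition}

Such a map commutes with $\Xi$, so it has degree $l=\dim T-2n$. This number is
even, because $W_I$ kills $\Psi(1)$. For every $I$, the map $\Psi$ is a morphism
of Hodge structures of bidegree $(l/2,l/2)$. So it has all the properties listed
in \cite[Theorem 4.1]{KSV}.

\begin{remark}\label{rem_descent}
Equivariant maps form a vector space defined over $\Q$, and the injective ones
are Zariski open in it. Hence $\Psi$ exists if and only if
$[H^\bullet(M,\C):\lambda]\le[H^\bullet(T,\C):\lambda]$ for all $\lambda$.
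\end{remark}

The weights of $E(T)$ form $2t$ pairs
$\pm\varepsilon_1,\dots,\pm\varepsilon_{2t}$, and the character of
$H^\bullet(T,\C)$ is
\begin{equation}\label{eq_char}
\prod_{i=1}^{2t}\bigl(e^{\varepsilon_i/2}+e^{-\varepsilon_i/2}\bigr).
\end{equation}

\begin{lemma}\label{lem_K}
There is a spinor torus $K$ with $E(K)_\C\simeq\Sigma\oplus\Sigma$. Its
dimension is $k=2^{r-1}=2^{\lfloor b/2\rfloor}$, and
$H^\bullet(K,\C)\simeq\Lambda^\bullet\Sigma$. If $M$ is of type $\Hilb$ or
$\Kum_n$, $n\ge2$, there is also a spinor torus $K_0$ with
$E(K_0)_\C\simeq\Sigma$.
\end{lemma}

\begin{proof}
It is enough to find a rational form of the required module with a
non-degenerate invariant symmetric pairing. Indeed, the two eigenspaces of $\Xi$
are then isotropic and dual to each other, and we take them as $H_1$ and $H^1$.
By Zariski density, such a pairing exists over $\Q$ if it exists over $\C$.

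Each simple factor of the even Clifford algebra $\Cl^0(\tilde H)$ has order at
most two in the Brauer group of its center \cite[Chapter V]{Lam}. The center is
a number field, so the index is at most two. Therefore $\Sigma\oplus\Sigma$ is
defined over $\Q$. It is isomorphic to $\Sigma\oplus\Sigma^*$, which has the
required pairing. The character \eqref{eq_char} becomes
$\prod_{\varepsilon\in\Omega}(1+e^\varepsilon)$, the character of
$\Lambda^\bullet\Sigma$.

For the two series, $\tilde H=L_\Q\oplus\langle a\rangle$, where $L$ is
$U^4\oplus E_8(-1)^2$ or $U^4$, and $U$ is the hyperbolic plane. Thus
$\Cl^0(\tilde H)\simeq\Cl(L_\Q(-a))$. Over $\Q$ the form $E_8$ is a sum of eight
squares, so all its multiples have trivial discriminant and Clifford invariant.
Hence $\Cl^0(\tilde H)$ is a matrix algebra over $\Q$, and $\Sigma$ is defined
over $\Q$. Finally, the spinor modules of $\so(25,\C)$ and $\so(9,\C)$ are
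orthogonal.
\end{proof}

\subsection{Weights and invariants}

\begin{lemma}\label{lem_weights}
Let $T$ be a spinor torus of dimension $t$. Then $t\ge k/4$, and every weight
$\lambda$ of $H^\bullet(T,\C)$ satisfies $|\lambda|_2\le t/2$.
\end{lemma}

\begin{proof}
We have $4t=\dim E(T)\ge2^{r-1}$. For $a\in\R^r$, the mean of
$(a\cdot\varepsilon)^2$ over the weights of a spinor or half-spinor module is
$|a|_2^2/4$ (half-spinors occur only when $r\ge3$). By \eqref{eq_char} and the
Cauchy-Schwarz inequality,
$a\cdot\lambda\le\frac12\sum_i|a\cdot\varepsilon_i|\le t|a|_2/2$.
\end{proof}

The growth of invariants in tensor powers is well studied; see \cite{Sh} and the
references there. We need an explicit estimate.

\begin{lemma}\label{lem_inv}
If $T$ is a spinor torus of dimension $t$, then
\[
[H^\bullet(T\times T,\C):0]\ge 2^{4t}\,(2t+1)^{-\dim\g}.
\]
\end{lemma}

\begin{proof}
Put $A=H^\bullet(T,\C)$. The coordinates of its weights lie in
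$\frac12\Z\cap[-t/2,t/2]$. Hence the root vectors and the standard basis of the
Cartan subalgebra have minimal polynomials of degree at most $2t+1$ on $A$. By
the Poincar\'e-Birkhoff-Witt theorem, the image of the enveloping algebra in
$\operatorname{End}A$ has dimension at most $(2t+1)^{\dim\g}$. This dimension is
$\sum(\dim V_\lambda)^2$, summed over the distinct constituents of $A$. So
\[
2^{4t}=\Bigl(\sum[A:\lambda]\dim V_\lambda\Bigr)^2
\le(2t+1)^{\dim\g}\sum[A:\lambda]^2 .
\]
The last sum is $[A\otimes A:0]$, since $A$ is self-dual by \eqref{eq_char}.
\end{proof}

Our upper bounds for $t(M)$ are obtained in three steps.
\begin{enumerate}
\item Write a highest weight $\lambda$ of $H^\bullet(M)$ as a short sum of
extremal weights of the cohomology of $K$ or $K_0$. This produces one copy of
$V_\lambda$.
\item Use the remaining factors of the torus to multiply the number of copies.
\item For the two series, check that the multiplicity of $V_\lambda$ in
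$H^\bullet(M)$ is large only when $|\lambda|_1$ is well below $n$, so that
enough factors remain.
\end{enumerate}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Spinor modules and highest weights}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection{Extremal weights}

For a $\g_\C$-module $A$, let $P(A)$ be the union of the Weyl group orbits of
the highest weights of its constituents. We use three known facts.

\begin{description}
\item[(F1)] $P(A)+P(A')\subset P(A\otimes A')$. This is the
Parthasarathy-Ranga Rao-Varadarajan conjecture, proved by Kumar \cite{Ku} and
Mathieu \cite{Ma}.
\item[(F2)] The triples $(\alpha,\beta,\gamma)$ with
$V_\gamma\subset V_\alpha\otimes V_\beta$ are closed under addition. This
follows from the Borel-Weil theorem by multiplying invariant sections.
\item[(F3)] For $\so(2r+1,\C)$, the highest weights of $\Sigma\otimes\Sigma$ are
the $r+1$ vectors $(1,\dots,1,0,\dots,0)$, including $0$.
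\end{description}

Put $Y=\Lambda^\bullet\Sigma$, $P_N=P(Y^{\otimes N})$ and $m=k/2=2^{r-2}$. The
bottom and top exterior powers give $[Y:0]\ge2$. In particular
$P_N\subset P_{N+1}$.

\begin{proposition}\label{prop_short}
Every element $\lambda$ of the weight lattice belongs to $P_N$ for some
\[
N\le\min\bigl\{6|\lambda|_2/m+7,\ \ |\lambda|_1/m+16\bigr\}.
\]
\end{proposition}

\begin{proof}
The module $Y$ for $\so(2r)$ is the restriction of the one for $\so(2r+1)$, and
extremal weights stay extremal under this restriction. So we may assume that
$\g_\C=\so(2r+1)$.

\step1 For $a\in\R^r$ and $c\in\R$ we have
\begin{equation}\label{eq_half}
\sum_{\varepsilon\in\Omega,\ a\cdot\varepsilon>c}\varepsilon\ \in\ P_1 .
\end{equation}
Indeed, we may assume that $a$ is dominant. The corresponding weight vectors
then span a subspace of $\Sigma$ stable under the Borel subalgebra, and their
exterior product is a highest weight vector. (Half-spaces of weights are used in
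this way by Panyushev \cite[Lemma 3.3]{Pa}.)

In particular, $P_1$ contains $\Omega$ and the vectors $\pm me_i$. Put
$h=\lceil r/2\rceil-1$. Summing the $\varepsilon$ with at most $h$ negative
coordinates, we also get $\kappa\omega\in P_1$, where
$\kappa=\binom{r-1}{h}\ge\binom{2h}{h}\ge2^h$.

\step2 Every $z\in\Z^r$ with $|z|_\infty\le\kappa$ lies in $P_2$. Indeed, if $z$
is dominant, it is a sum of $\kappa$ vectors listed in (F3). By (F2),
$V_z\subset V_{\kappa\omega}\otimes V_{\kappa\omega}$.

\step3 We claim that for every $z\in\R^r$ with $|z|_2\le m$ there is
$p\in P_4\cap\Z^r$ with $|z-p|_\infty\le\kappa$.

Split the coordinates into two non-empty sets $J,J'$ of size at most $h+1$. By
(F1), it suffices to approximate $z\in\R^J$, $|z|_2\le m$, by an element of
$P_2\cap\Z^J$, and likewise for $J'$. Choose $c\in\R^{J'}$ whose scalar products
with the elements of $\{\pm\frac12\}^{J'}$ are pairwise distinct. Consider the
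convex function
\[
f(a)=\sum_{\pm}\sum_{\varepsilon\in\Omega}\max\{(a\pm c)\cdot\varepsilon,\,0\},
\qquad a\in\R^J .
\]
By convexity and Khintchine's inequality (with the elementary constant
$1/\sqrt3$),
\[
f(a)\ge\sum_{\varepsilon\in\Omega}|a\cdot\varepsilon|\ge\frac{2m}{\sqrt3}\,|a|_2 .
\]
Thus $f(a)-a\cdot z$ attains its minimum at some $a$, and $z$ is a subgradient
of $f$ there.

Let $p^\pm$ be the sum of all $\varepsilon$ with $(a\pm c)\cdot\varepsilon>0$.
Changing the signs of the $J'$-coordinates interchanges $p^+$ and $p^-$. So
$p=p^++p^-$ lies in $\Z^J$, and it lies in $P_2$ by \eqref{eq_half}. The
subgradient condition says that $z-p$ is a combination, with coefficients in
$[0,1]$, of the projections $\varepsilon_J$, one for each pair
$(\pm,\varepsilon)$ with $(a\pm c)\cdot\varepsilon=0$. By the choice of $c$,
such a pair is determined by its sign and by $\varepsilon_J$. In any given
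coordinate, at most $2^{|J|}$ of these terms are therefore positive, and at most
$2^{|J|}$ are negative. Hence $|z-p|_\infty\le2^{|J|-1}\le\kappa$.

\step4 Let $\lambda\in\Z^r$ be non-zero, and put $u=\lceil|\lambda|_2/m\rceil$.
Apply Step 3 to $z=\lambda/u$. The integral vector $\lambda-up$ is a sum of $u$
vectors as in Step 2, so $\lambda\in P_{6u}$. If $\lambda\in\omega+\Z^r$, first
subtract the element of $\Omega$ with the same signs, which decreases the norm.
This proves the first bound.

For the second, write $\lambda=m\lambda'+z$ with $\lambda'\in\Z^r$,
$|z|_\infty\le m$ and $|\lambda|_1=m|\lambda'|_1+|z|_1$. Put $x=|z|_1/m$, so
that $|z|_2\le m\sqrt x$. Since $\pm me_i\in P_1$, the number of factors needed
is at most
\[
|\lambda'|_1+6\sqrt x+7=|\lambda|_1/m+(6\sqrt x-x)+7\le|\lambda|_1/m+16.\qedhere
\]
\end{proof}

\subsection{Weight multiplicities}

The next statement is used only in Theorem \ref{thm_log}. Precise asymptotics of
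multiplicities in tensor powers, in several regimes, are due to Tate and
Zelditch \cite{TaZ}. We need a rough comparison valid for all weights, and
derive it by the moment map method of Mumford and Ness \cite{Ne}.

\begin{proposition}\label{prop_wt}
For every non-zero $\g_\C$-module $A$ there is a constant $c$ such that
\[
[A^{\otimes N}\otimes Y^{\otimes u}:\lambda]\ge\dim A^{\otimes N}(\lambda)
\]
for all $N\ge0$, all $u\ge c\log(N+2)$ and all dominant $\lambda$.
\end{proposition}

\begin{proof}
Let $p=\dim A$, and let $G$ be the simply connected group with Lie algebra
$\g_\C$. For a partition $\nu$ with at most $p$ parts, denote by
$\mathbb S_\nu A$ the Schur module. Let $\Gamma$ be the set of pairs
$(\nu,\lambda)$ with $V_\lambda\subset\mathbb S_\nu A$. With the Cartan product,
$\bigoplus_\nu\mathbb S_\nu A$ is a finitely generated domain. So is its ring of
invariants under a maximal unipotent subgroup of $G$, by the Had\v ziev-Grosshans
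theorem \cite[\S9]{Gr}. Hence $\Gamma$ is a finitely generated semigroup.

\step1 Assume that $A^{\otimes N}(\lambda)\ne0$. This space has a basis of words
in a weight basis $x_1,\dots,x_p$ of $A$. Group the words by the number $\nu_i$
of occurrences of each $x_i$, and take the largest group. After renumbering the
$x_i$, we get a partition $\nu$ of $N$ with
\[
\sum\nu_i\operatorname{wt}(x_i)=\lambda,\qquad
\dim A^{\otimes N}(\lambda)\le(N+1)^p\,\frac{N!}{\prod\nu_i!}.
\]

\step2 Let $w\in\mathbb S_\nu A$ be the $\mathrm{GL}(A)$-highest vector for this
ordered basis, and let $v\in V_\lambda^*$ be a lowest vector. Then $w\otimes v$
has weight zero for $G$. It is therefore orthogonal to $\g_\C(w\otimes v)$ for a
Hermitian metric invariant under the compact form. By \cite{KN} its orbit is
closed, so some invariant homogeneous polynomial of degree $j>0$ does not vanish
on it. The tensor $(w\otimes v)^{\otimes j}$ lies in
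$\mathbb S_{j\nu}A\otimes V_{j\lambda}^*$. This module thus has a non-zero
invariant functional, that is, $j(\nu,\lambda)\in\Gamma$.

\step3 Write $(\nu,\lambda)$ as a non-negative rational combination of fixed
generators of $\Gamma$, and round the coefficients down. We obtain
$(\nu',\lambda')\in\Gamma$ such that $\nu-\nu'$ is a partition,
$\lambda-\lambda'$ is a dominant weight, and both are bounded in terms of $A$.
Put $N'=|\nu'|$. Schur-Weyl duality and the Frobenius dimension formula give
\[
[A^{\otimes N'}:\lambda']\ge\frac{N'!}{\prod(\nu'_i+p-i)!}
\ge(N+2)^{-c_1}\dim A^{\otimes N}(\lambda),
\]
with $c_1$ depending only on $A$.

Apply Proposition \ref{prop_short} to a constituent of
$(A^*)^{\otimes(N-N')}\otimes V_{\lambda-\lambda'}$. It gives
$V_{\lambda-\lambda'}\subset A^{\otimes(N-N')}\otimes Y^{\otimes u_0}$, with
$u_0$ bounded in terms of $A$. Hence
$[A^{\otimes N}\otimes Y^{\otimes u_0}:\lambda]\ge[A^{\otimes N'}:\lambda']$.
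Each further factor $Y$ at least doubles the multiplicity, which finishes the
proof.
\end{proof}

\subsection{Powers of the minimal torus}\label{sub_min}

In this subsection $M$ is of type $\Hilb$ or $\Kum_n$, $n\ge2$. Write
$\dim K_0=2m_0$. Then $\g_\C=\so(2r+1)$, and $(r,m_0)$ is $(12,512)$ or $(4,2)$
respectively. Put $S=H^1(K_0,\C)$, the spinor module of $\so(H_\C)$, and
$X=H^\bullet(K_0,\C)=\Lambda^\bullet S$.

\begin{lemma}\label{lem_l1}
(i) $V_{ae_0}\subset X^{\otimes2}$ for all integers $0\le a\le2m_0$.

(ii) If $N\ge2r+1$, every weight $\lambda$ with $|\lambda|_1\le Nm_0$ belongs to
$P(X^{\otimes N})$.
\end{lemma}

\begin{proof}
The submodules of $X$ generated by $H^0$ and $H^1$ have highest weights
$\alpha=m_0e_0$ and $\beta=(m_0-1)e_0+\omega$. The square of $V_{e_0}$ contains
$V_0$ and $V_{2e_0}$, and the square of $V_\omega$ contains $V_0$ and $V_{e_0}$.
By (F2), $V_{ae_0}$ occurs in $V_\alpha^{\otimes2}$ for even $a$ and in
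$V_\beta^{\otimes2}$ for odd $a$. This proves (i).

In (ii) we may take $\lambda$ dominant. Suppose first that $\lambda\in\Z^r$ and
$N=2u\ge2r$. Write $|\lambda|_1=a_1+\dots+a_u$ with integers $a_i$ differing by
at most one. By (i), $X^{\otimes N}$ contains $\bigotimes V_{a_ie_0}$. In this
product, the weight spaces with the largest coordinate sum form the
$\gl(r)$-module $\bigotimes\Sym^{a_i}\C^r$. They are killed by all positive root
vectors outside $\gl(r)$. The partition $\lambda$ has at most $u$ parts, so it
dominates $(a_i)$. By Young's rule it is a highest weight of this
$\gl(r)$-module, and hence of $X^{\otimes N}$.

Next let $\lambda\in\Z^r$ with $N$ odd, and put $z=\lambda-\alpha$. Finally let
$\lambda\in\omega+\Z^r$, and put $z=\lambda-\beta$. In both cases $z\in\Z^r$. If
$z_0\ge0$, then $|z|_1\le|\lambda|_1-m_0$. If $z_0<0$, then $|z|_\infty\le m_0$
and $|z|_1\le rm_0$. So $|z|_1\le(N-1)m_0$, and $z\in P(X^{\otimes(N-1)})$ by
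the preceding cases. Now apply (F1).
\end{proof}

When $\lambda$ is close to $Nm_0e_0$, too few factors are left to use
Lemma \ref{lem_inv}, and we count in another way. The quotient
$V_\lambda/\g_2V_\lambda$ is the irreducible $\so(H_\C)$-module with highest
weight $\bar\lambda$, and $\Xi$ acts on it by $-2\lambda_0$. On $X$, the space
$\g_2\simeq H$ acts by multiplication with classes $\eta_x\in\Lambda^2S$,
$x\in H$. Let $Q_N$ be the quotient of the algebra $X^{\otimes N}$ by the ideal
generated by the sums $\eta_x^{(1)}+\dots+\eta_x^{(N)}$. Then
$[X^{\otimes N}:\lambda]$ is the multiplicity of the highest weight
$\bar\lambda$ in the part of $Q_N$ of degree $2(Nm_0-\lambda_0)$.

\begin{lemma}\label{lem_one}
Let $\lambda$ be dominant and $d=Nm_0-\lambda_0$. If $\lambda_1\le d\le N/2$,
then $[X^{\otimes N}:\lambda]\ge\binom N{2d}$.
\end{lemma}

\begin{proof}
The algebra $Q_N$ maps onto $(X/\Lambda^{\ge2}S)^{\otimes N}$, whose part of
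degree $2d$ consists of $\binom N{2d}$ copies of $S^{\otimes2d}$. The
coordinates of $\bar\lambda$ are congruent to $d$ modulo $\Z$. So $\bar\lambda$
is a sum of $\lfloor d\rfloor$ vectors of the form $(1,\dots,1,0,\dots,0)$,
together with $(\frac12,\dots,\frac12)$ if $d\notin\Z$. By (F3) for
$\so(2r-1)$, it is a highest weight of $S^{\otimes2d}$.
\end{proof}

\begin{lemma}\label{lem_pairs}
In the case $\Hilb$, for $N\ge2$ and every integer $0\le s\le256$,
\[
[X^{\otimes N}:(512N-s)e_0]\ge\frac1{s!}\binom N2^s .
\]
\end{lemma}

\begin{proof}
Here $S$ has a weight basis $v_\varepsilon$, $\varepsilon\in\{\pm\frac12\}^{11}$.
Let $C$ be the set of those $\varepsilon$ whose first two coordinates are
positive and which have an even number of negative coordinates. Then $|C|=256$,
and no two elements of $C\cup-C$ differ in exactly one coordinate. Take a space
with basis $\theta_\varepsilon$, $\varepsilon\in C$. Define $\pi$ on $S$ by
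$\pi(v_{\pm\varepsilon})=\theta_\varepsilon$ for $\varepsilon\in C$, and by zero
on the other basis vectors.

If $x\in H_\C$ is a weight vector, $\eta_x$ is a combination of terms
$v_\varepsilon\wedge v_{-\varepsilon'}$, where $\varepsilon,\varepsilon'$ differ
in at most one coordinate. All these terms are killed by $\Lambda^2\pi$. So
$\pi$ induces a homomorphism from $Q_N$ to the exterior algebra on generators
$\theta_\varepsilon^{(i)}$, $1\le i\le N$.

The spinor module of $\so(23,\C)$ is orthogonal. Placing its invariant symmetric
tensor in the factors $i<j$ gives an $\so(H)$-invariant class $\tau_{ij}\in Q_N$
of degree two. Its image is
$\sum_{\varepsilon\in C}c_\varepsilon\,\theta_\varepsilon^{(i)}\wedge\theta_\varepsilon^{(j)}$,
where all $c_\varepsilon\ne0$.

Fix $s$ elements of $C$. For a polynomial of degree $s$ in the $\tau_{ij}$, take
the component of its image which has degree two in the generators
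$\theta_\varepsilon^{(\bullet)}$ for each of these $\varepsilon$. Up to a
non-zero scalar, this operation is the symmetrization
$\Sym^s(\Lambda^2\C^N)\to(\Lambda^2\C^N)^{\otimes s}$, which is injective. So
the monomials of degree $s$ in the $\tau_{ij}$ are linearly independent
invariants in $Q_N$. There are at least $\binom N2^s/s!$ of them.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Effective Kuga-Satake construction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection{The embedding}

\begin{theorem}\label{thm_main}
Let $M$ be any hyperk\"ahler manifold of maximal holonomy, and
$k=2^{\lfloor b_2(M)/2\rfloor}$. There is a Kuga-Satake embedding
$H^\bullet(M,\Q)\hookrightarrow H^{\bullet+l}(T,\Q)$, where $T$ is a power of
$K$ and
\[
\dim T\le\min\{12R_2,\,2R_1\}+\log_2B+80k .
\]
Conversely, every Kuga-Satake embedding satisfies
$\dim T\ge\max\{2R_2,\frac12\log_2B,k/4\}$.
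\end{theorem}

\begin{proof}
The lower bound follows from Lemma \ref{lem_weights} and from
$\dim H^\bullet(T)=4^{\dim T}$.

By Proposition \ref{prop_short}, all constituents of $H^\bullet(M,\C)$ occur in
$H^\bullet(K^N,\C)$ for some $N$ with
$\dim K^N=2mN\le\min\{12R_2,2R_1\}+16k$.

Let $j\ge32$ be minimal such that $D=2jk\ge\log_2B$. Then $D\le\log_2B+64k$ and
$D\ge2^{r+5}$. For all $r\ge2$ one has $2^{r+5}\ge r(2r+1)(r+6)$. Therefore
\[
\frac D{\log_2(D+1)}\ge\frac{2^{r+5}}{r+6}\ge r(2r+1)\ge\dim\g .
\]
Lemma \ref{lem_inv}, applied to $K^j$, shows that $H^\bullet(K^{2j},\C)$ has at
least $2^{2D}(D+1)^{-\dim\g}\ge2^D\ge B$ independent invariants. So each
constituent of $H^\bullet(M,\C)$ occurs at least $B$ times in the cohomology of
$T=K^{N+2j}$. Since $\dim K^{2j}=D$, Remark \ref{rem_descent} finishes the
proof.
\end{proof}

\begin{remark}
Whenever the conjecture $R_1=n$ of \cite{GKLR} holds, the theorem bounds the
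shift of degrees by $l\le\log_2B+80k$.

The weights can also be removed from the two-sided estimate, if one uses the
recent preprint \cite{FWZ}, according to which $b\le23$ for $n\ge10$. With
Remark \ref{rem_R} this gives $n\le R_2\le\max\{\sqrt{12}\,n,\,9k\}$ for all $M$.
So $t(M)$ lies between two positive absolute multiples of $n+2^{b/2}+\log B$.
Nothing else in this paper depends on \cite{FWZ}.
\end{remark}

An obvious necessary condition for the existence of $\Psi$ is
\begin{equation}\label{eq_nec}
\dim H^\bullet(M,\C)(\lambda)\le\dim H^\bullet(T,\C)(\lambda)
\quad\text{for all weights }\lambda .
\end{equation}
The right hand side is a coefficient of the product \eqref{eq_char}. Let
$t_0(M)$ be the least dimension of a spinor torus satisfying \eqref{eq_nec}.

\begin{theorem}\label{thm_log}
There is a constant $c(b)$, depending only on $b=b_2(M)$, such that
\[
t_0(M)\le t(M)\le t_0(M)+c(b)\log t_0(M).
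\]
\end{theorem}

\begin{proof}
Let $T$ satisfy \eqref{eq_nec}, and put $t=\dim T$. Then $t\ge2n\ge2$ by
Lemma \ref{lem_weights}. Among the sums of spinor or half-spinor modules, at
most two are indecomposable as orthogonal modules. Decomposing $E(T)_\C$, we get
$H^\bullet(T,\C)\simeq A_1^{\otimes N_1}\otimes A_2^{\otimes N_2}$, where
$A_1,A_2$ depend only on $b$ and $0\le N_i\le t$.

Each of the two factors has at most $(2t+1)^r$ distinct weights. So a dominant
weight $\lambda$ can be written as $\alpha+\beta$ with
\[
\dim H^\bullet(T,\C)(\lambda)\le(2t+1)^r
\dim A_1^{\otimes N_1}(\alpha)\,\dim A_2^{\otimes N_2}(\beta).
\]
Apply Proposition \ref{prop_wt} to the dominant conjugates of $\alpha$ and
$\beta$, and then apply (F1). The factor $(2t+1)^r$ is absorbed by
$\lceil r\log_2(2t+1)\rceil$ further copies of $Y$. We obtain
\[
[H^\bullet(T\times K^u,\C):\lambda]\ge\dim H^\bullet(T,\C)(\lambda)
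\ge[H^\bullet(M,\C):\lambda]
\]
for all $\lambda$, with $u/\log t$ bounded in terms of $b$.
\end{proof}

\subsection{Hilbert schemes and generalized Kummer varieties}

We return to the notation of Subsection \ref{sub_min}.

\begin{theorem}\label{thm_series}
A Kuga-Satake embedding of $H^\bullet(M,\Q)$ into $H^\bullet(K_0^N,\Q)$ exists
in the following cases:
\begin{description}
\item[(a)] $M$ is of type $\Hilb$, and $N\ge\max\{n/512,\,128\}$ or
$N\ge\max\{n/512+4,\,35\}$;
\item[(b)] $M$ is of type $\Kum_n$, and $N\ge\max\{n/2,\,2048\}$ or
$N\ge n/2+257$.
\end{description}
For all $n\ge2$ one has $t(M)\ge2m_0\lceil n/m_0\rceil$. Consequently
\eqref{eq_exact} holds, and $t(M)-\dim M$ is bounded in both series.
\end{theorem}

\begin{proof}
For any spinor torus, $E(T)_\C$ is a multiple of $\Sigma$. So $\dim T$ is
divisible by $2m_0$. If $\Psi$ exists, $\dim T\ge2R_2\ge2n$. This gives the
lower bound.

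For the existence, fix a constituent $V_\lambda$ of $H^\bullet(M,\C)$, of
multiplicity $\mu$. We have to show that $[X^{\otimes N}:\lambda]\ge\mu$. Put
\[
\delta=n-\lambda_0,\qquad d=Nm_0-\lambda_0\ge\delta,\qquad
s=Nm_0-|\lambda|_1=d-|\bar\lambda|_1 .
\]
In case (a), Lemma \ref{lem_app} of the Appendix shows that $s$ is an integer
and
\begin{equation}\label{eq_K3}
s\ge\delta/2\ge|\bar\lambda|_1,\qquad \mu\le\min\{625^s,\ 2^{27\sqrt s}\}.
\end{equation}

\step1 {\em Case (a), $s\ge2048$, $N\ge35$.} Let
$j=\min\{\lfloor s/1024\rfloor,\lfloor(N-25)/2\rfloor\}$. By
Lemma \ref{lem_l1}, $V_\lambda\subset X^{\otimes(N-2j)}$. By
Lemma \ref{lem_inv},
$[X^{\otimes2}:0]\ge2^{4096}/2049^{300}>2^{795}$. Thus
$[X^{\otimes N}:\lambda]\ge2^{795j}$. Either $j\ge2$ and $s<1024(j+1)$, or
$j\ge5$ and $s\le512N\le1024(j+13)$. In both cases $27\sqrt s\le795j$, as
required.

If $N\ge n/512+4$, then $s\ge512N-n\ge2048$ for all constituents. This settles
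the second alternative in (a).

\step2 {\em Case (a), $s<2048$, $N\ge128$.} Put $s'=\min\{s,256\}$, and divide
the factors into three groups, of sizes $96$, $4$ and $N-100$.

By Lemma \ref{lem_pairs}, the first group contains
$V_{(96\cdot512-s')e_0}$ at least $4560^{s'}/s'!$ times. By
Lemma \ref{lem_l1}(i), the second contains $V_{(2048-s+s')e_0}$. The remainder
$\lambda'=\lambda-(51200-s)e_0$ has
$\lambda'_0=512(N-100)-|\bar\lambda|_1\ge0$. Hence $|\lambda'|_1=512(N-100)$,
and $\lambda'\in P(X^{\otimes(N-100)})$ by Lemma \ref{lem_l1}(ii). By (F1),
\[
[X^{\otimes N}:\lambda]\ge4560^{s'}/s'! .
\]
We compare this number with \eqref{eq_K3}. For $s\le7$ it is at least $625^s$.
For $8\le s\le256$, the inequality $s!\le(s/2)^s$ shows that it is at least
$(9120/s)^s$. This exceeds $2^{27\sqrt s}$, because $\sqrt s\,\log_2(9120/s)$
increases on $[8,256]$ and is larger than $28$ at $s=8$. For $256<s<2048$ it is
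at least $(9120/256)^{256}>2^{1280}>2^{27\sqrt{2048}}$.

\step3 {\em Case (b), $d>512$.} Lemma \ref{lem_app} gives $s\ge d/2-18$ and
$\mu\le2^{19\sqrt d}$. Let
$j=\min\{\lfloor s/4\rfloor,\lfloor(N-9)/2\rfloor\}$. Since $s\le2N$, we have
$j\ge s/4-5$. Hence $d\le8j+76$ and $j\ge55$. By Lemma \ref{lem_l1},
$V_\lambda\subset X^{\otimes(N-2j)}$. For $j\ge55$ one has $\log_2(8j+1)\le j/6$
and $\sqrt{8j+76}\le j/2$. So Lemma \ref{lem_inv}, applied to $K_0^j$, gives
\[
\log_2[X^{\otimes N}:\lambda]\ge16j-36\log_2(8j+1)\ge10j\ge19\sqrt d .
\]
If $N\ge n/2+257$, then $d>512$ for all constituents. This settles the second
alternative in (b).

\step4 {\em Case (b), $d\le512$, $N\ge2048$.} By Lemma \ref{lem_app},
$\lambda_1\le d$. So Lemma \ref{lem_one} gives
$[X^{\otimes N}:\lambda]\ge\binom{2048}{2d}$. If $d<1$, then $\delta=0$ and
$\mu=1$, because $b_1(M)=0$. If $1\le d\le512$, then
\[
\binom{2048}{2d}\ge(1024/d)^{2d}\ge2^{19\sqrt d}\ge\mu .
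\]
Indeed, $2\sqrt d\,\log_2(1024/d)$ is a concave function of $\sqrt d$, and it is
at least $20$ at both ends of the interval.
\end{proof}

\begin{corollary}
Let $M$ be of type $\Kum_n$ with $n\ge2^{12}$ even, or of type $\Hilb$ with
$n\ge2^{16}$ divisible by $512$. Then there is a complex torus $T$ with
$\dim T=\dim M$ such that $H^i(M,\Q)$ is a Hodge substructure of $H^i(T,\Q)$ for
every $i$, compatibly with the action of $\gtot(M)$. \qed
\end{corollary}

\begin{corollary}
Let $M$ be of type $\Hilb$, $n\ge2$. The classical Kuga-Satake torus, with
$H^1=\Cl^0(H)$, receives a Kuga-Satake embedding of all of $H^\bullet(M,\Q)$ if
and only if its dimension is at least $\dim M$, that is, if and only if
$n\le2^{20}$.
\end{corollary}

\begin{proof}
As an $\so(H)$-module, $\Cl^0(H)$ is the sum of $2048$ copies of $H^1(K_0,\Q)$.
So this torus is isogenous to $K_0^{2048}$.
\end{proof}

\begin{remark}\label{rem_small}
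The formulas \eqref{eq_exact} fail for some small $n$. For $\Kum_2$ one has
$b_4(M)=108>70=b_4(K_0)$, so $t(M)>4$. For $\mathrm{K3}^{[511]}$, an embedding
with $\dim T=1024$ would send $1$ to an $\so(H)$-invariant element of
$\Lambda^2S$. There is none, because $S$ is irreducible and orthogonal.
\end{remark}

The lower bound in Theorem \ref{thm_series} does not depend on our definition of
a spinor torus. The following argument is the one used for $H^2$ in
\cite{vGV,Ch}, with an added count of the spinor summands.

\begin{proposition}\label{prop_hodge}
Let $M$ be a very general manifold of type $\Hilb$ or $\Kum_n$, $n\ge2$, and let
$T$ be any complex torus. If a Tate twist of $H^{2n}(M,\Q)$ is a Hodge
substructure of some $H^i(T,\Q)$, then $\dim T\ge2m_0\lceil n/m_0\rceil$.
\end{proposition}

\begin{proof}
For a rational Hodge structure $A$, let $\h(A)\subset\gl(A)$ be the smallest
rational Lie subalgebra whose real span contains the Weil operator. The Hodge
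substructures of $\Lambda^iA$ are exactly its $\h(A)$-submodules.

Take for $A$ the harmonic part of $\Sym^nH\subset H^{2n}(M,\Q)$. It is an
irreducible $\so(H)$-module, and $A_\C$ contains $H^{2n,0}$. The Weil operators
of all periods span $\so(H_\R)$. So $\h(A)=\so(H)$ outside a countable union of
proper real analytic subsets of the period domain.

Let $A'$ be the sum of the Jordan-H\"older factors of the Hodge structure
$H^1(T,\Q)$. Then $\h(A')$ is reductive, and a twist of $A$ is a subquotient of
$\Lambda^iA'$. So $\h(A')$ maps onto $\so(H)$ and splits as $\so(H)\oplus\h'$.
The Weil operator of $A'$ is $W_I+W'$, with $W'\in\h'_\R$.

An irreducible summand of $A'_\C$ is a tensor product of an $\so(H_\C)$-module,
of highest weight $(\nu_1,\dots,\nu_{r-1})$, and an $\h'_\C$-module. On the
first factor $W_I$ has the eigenvalues $\pm2\sqrt{-1}\nu_1$, while $W_I+W'$ has
only the eigenvalues $\pm\sqrt{-1}$. Hence $\nu_1\le\frac12$. Thus, as an
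$\so(H_\C)$-module, $A'_\C$ is the sum of a trivial module and $S^{\oplus N}$
for some $N$. The eigenvalues of $W_I/\sqrt{-1}$ on $\Lambda^\bullet A'_\C$ are
then at most $2Nm_0$, and $2n$ is among them. So $N\ge n/m_0$, and
$\dim T\ge2m_0N$.
\end{proof}

\subsection{Polarization and the Poincar\'e pairing}

The smaller tori keep the two further features of the construction of
\cite{KSV}.

\begin{remark}
If $M$ is projective, every spinor torus is an abelian variety. Indeed,
$H^1(T,\C)$ is a sum of spinor or half-spinor modules of $\so(H_\C)$. So
$H^1(T,\Q)$ is a direct summand of a sum of copies of $\Cl(H)$, as an
$\so(H)$-module and hence as a Hodge structure. The latter is polarizable by
\cite[Section 4.2]{KSV}.
\end{remark}

\begin{remark}
Over $\C$, the map $\Psi$ can be chosen to preserve the Poincar\'e pairing,
with the same $T$. Multiply this pairing by $(-1)^{\lfloor\xi/2\rfloor}$, where
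$\xi$ is the $\Xi$-eigenvalue of the first argument. The resulting forms on
$H^\bullet(M)$ and $H^\bullet(T)$ are $\g$-invariant \cite[\S1]{LL}. They are
symmetric, since both complex dimensions are even. For self-dual $V_\lambda$,
they induce non-degenerate forms of the same symmetry type on the two
multiplicity spaces, and the smaller space embeds isometrically in the larger.
Otherwise the multiplicity spaces of $V_\lambda$ and $V_\lambda^*$ are dual, and
one takes an injection together with the transpose of a left inverse.
\end{remark}

\appendix

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Cohomology of the two infinite series}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We recall the characters computed by Green, Kim, Laza and Robles from the
formulas of G\"ottsche and Soergel \cite{GS}, and deduce the rough estimates
used above.

For each integer $\ell\ge1$, take $2r$ commuting variables of {\bf level}
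$\ell$, with weights $\pm e_0,\dots,\pm e_{r-1}$. In the Kummer case, where
$r=4$, take also eight anticommuting variables of level $\ell$. Their weights
are the elements of $\Omega$ with an even number of negative coordinates. The
variables of a given level span an $\so(2r)$-module $F$. Levels and weights of
monomials are defined additively.

\begin{theorem}[{\cite[Theorem 1.1]{GKLR}}]\label{thm_GKLR}
Let $n\ge2$. For type $\Hilb$, the character of $H^\bullet(M,\C)$ is that of the
span of the monomials of level $n$. For type $\Kum_n$, the character of
$F\otimes H^\bullet(M,\C)$ is that of the span of the monomials of level $n+1$,
where a monomial is counted $g^4$ times if the levels of its variables have
greatest common divisor $g$.
\end{theorem}

In \cite{GKLR} the second formula is written with Jordan's totient $J_4$. The
two forms agree because $\sum_{e\mid g}J_4(e)=g^4$. Since $\so(2r)$ and $\g_\C$
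share a Cartan subalgebra, these equalities of characters give isomorphisms of
$\so(2r)$-modules.

\begin{lemma}\label{lem_app}
Let $V_\lambda$ occur in $H^\bullet(M,\C)$ with multiplicity $\mu>0$, and put
$\delta=n-\lambda_0$.

(a) For type $\Hilb$: $\lambda\in\Z^r$, $|\bar\lambda|_1\le\delta/2$ and
$\mu\le\min\{25^\delta,2^{19\sqrt\delta}\}$.

(b) For type $\Kum_n$: $\lambda_1\le\delta$, $|\bar\lambda|_1\le\delta/2+18$ and
$\mu\le2^{19\sqrt\delta}$.
\end{lemma}

\begin{proof}
In (a) all weights are integral by Theorem \ref{thm_GKLR}. A class of weight
$\lambda$ has Hodge type $(p,q)$ with $p=n+\lambda_0+\lambda_1\le2n$, so
$\lambda_1\le\delta$.

\step1 The span of the monomials of a given level is a sum of modules
$\Sym^a\C^{2r}\otimes A$. Here the first factor accounts for the commuting
variables of level one, and $A$ is spanned by monomials in the other variables.
A highest weight of a tensor product is a highest weight of the first factor
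plus a weight of the second. So here it has the form $a'e_0+\nu$, where
$0\le a'\le a$ and $\nu$ is a weight of $A$.

Consider the subadditive function $\varphi(z)=z_0+2|\bar z|_1$. On the weight of
a commuting variable of level $\ell\ge2$ it is at most $2\le\ell$. In case (a)
this gives $\varphi(\lambda)\le n$, as claimed.

On the weight of an anticommuting variable, $\varphi$ is at most $7/2$. Each
such variable occurs at most once, so the total excess over the level is at most
$8(\frac52+\frac32+\frac12)=36$. In case (b), $\lambda+e_0$ is a highest weight
of $F\otimes H^\bullet(M,\C)$. Hence $\varphi(\lambda)+1\le(n+1)+36$, as
claimed.

\step2 We have $\mu\le b_{2\delta}(M)$, and may assume $\delta>0$. Define the
height of a variable of level $\ell$ and weight $\xi$ as $\ell+\xi_0$. By
Theorem \ref{thm_GKLR}, $b_{2\delta}(M)$ is at most the number of monomials of
the relevant level and of total height $\delta$, counted with the factor $g^4$
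in case (b). Exactly one variable has height zero. Its exponent is determined by
the level and the other exponents, so we discard it.

In case (a) there are at most $24$ variables of each positive integral height.
Counting words instead of monomials gives $\mu\le25^\delta$. For $x>0$,
comparison with integrals gives
\[
-\sum_{i\ge1}\log(1-e^{-ix})\le\frac{\pi^2}{6x},\qquad
\sum_{i\ge1}\log\bigl(1+e^{-(i-1/2)x}\bigr)\le\frac{\pi^2}{12x},
\]
by monotonicity and by convexity respectively. So
$\mu\le\inf_x\exp(\delta x+4\pi^2/x)=e^{4\pi\sqrt\delta}\le2^{19\sqrt\delta}$.

In case (b) there are at most eight commuting variables of each height $i$ and
at most eight anticommuting variables of each height $i-\frac12$, for $i\ge1$.
A variable of level $\ell$ has height at least $\ell-1$, so
$g\le\delta+1\le e^{\sqrt\delta}$. Hence
\[
\mu\le e^{4\sqrt\delta}\inf_x\exp(\delta x+2\pi^2/x)
=e^{(4+2\sqrt2\,\pi)\sqrt\delta}\le2^{19\sqrt\delta}.\qedhere
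\]
\end{proof}

\end{document}
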